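\documentclass{article}

\usepackage[]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{float}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\title{On 5-Anti-Powers in Recurrent Words: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$k$-anti-power} is a word that can be cut into $k$ blocks of equal length, no two of which are the same. Answering a question of Fici, Restivo, Silva, and Zamboni, Berger and Defant showed that no aperiodic recurrent word avoids 5-anti-powers. We simplify their argument to a half-page proof that uses nothing beyond the definitions. The proof works over any alphabet, and in place of aperiodicity it needs only that the word has no period of size at most 40. As a consequence, the recurrent words that avoid 5-anti-powers are exactly those with a period of size at most 4.
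\end{abstract}

\section{Introduction}

Ramsey theory looks for parts of a large structure that are all alike, and anti-Ramsey theory looks for parts that are all different. Fici, Restivo, Silva, and Zamboni \cite{FRSZ} brought the second point of view to infinite words by introducing the \emph{$k$-anti-power}: a word $B_1\cdots B_k$ whose \emph{blocks} $B_1,\ldots,B_k$ have a common length and are pairwise distinct. Anti-powers have since been studied from several directions \cite{BD,Burcroff,FRS,Garg}, and one of the basic problems is to decide which infinite words are forced to contain them.

Call an infinite word \emph{recurrent} if each of its finite factors has infinitely many occurrences, and \emph{aperiodic} if it cannot be made periodic by deleting a finite prefix. The first results on the problem were the following.

\begin{theorem}[Fici, Restivo, Silva, Zamboni \cite{FRSZ}]\label{thm:FRSZ}
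~
\begin{enumerate}
\item (Corollary 11) No aperiodic word avoids 3-anti-powers.
\item (Proposition 12) Some aperiodic word avoids 4-anti-powers.
\item (Proposition 13) Some aperiodic recurrent word avoids 6-anti-powers.
\end{enumerate}
\end{theorem}

For recurrent words this left the orders 4 and 5 undecided. Both were settled by the main theorem of \cite{BD}.

\begin{theorem}[Berger, Defant \cite{BD}]\label{thm:main}
If an infinite word is aperiodic and recurrent, then one of its factors is a 5-anti-power.
\end{theorem}

The only earlier proof we know of is the original one. It obtains a special factor from a theorem of Ehrenfeucht and Silberger \cite{ES} on unbordered words, places four copies of that factor well inside four consecutive blocks, and follows the copies as the block length runs through eleven values. Our purpose is to give a simpler proof, with no unbordered words, no margins around the copies, and no tracking of copies from one choice of blocks to another. It yields a slightly stronger statement.

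\begin{theorem}\label{thm:forty}
If $W$ is a recurrent infinite word and none of $1,\ldots,40$ is a period of $W$, then $W$ contains a 5-anti-power.
\end{theorem}

An aperiodic word has no period at all, so Theorem \ref{thm:main} is a special case. Two ideas in our proof are borrowed. Putting four copies of one factor into four of the five blocks is the idea of Berger and Defant \cite{BD}. Playing $\binom k2+1$ consecutive block lengths against $\binom k2$ pairs of blocks, as they also do, goes back to the proof of \cite[Theorem 4]{FRSZ}. We do not use any result of either paper.

A few more lines, which are not needed for Theorem \ref{thm:main}, identify all of the exceptional recurrent words.

\begin{corollary}\label{cor:four}
A recurrent infinite word avoids 5-anti-powers if and only if it has a period $d\le 4$.
\end{corollary}

\subsection*{Terminology}
An infinite word is a sequence $W=W_1W_2\cdots$ of letters from an arbitrary alphabet. A \emph{factor} is a finite string of consecutive letters, and $|u|$ is the number of letters in $u$. A positive integer $d$ is a \emph{period} of a finite or infinite word if any two of its letters that are $d$ positions apart are equal. Note that if a word $w$ occurs in $W$ beginning at both $p$ and $p+d$, then $d$ is a period of $w$, since $w_n=W_{p+d+n-1}=w_{n+d}$ for $1\le n\le |w|-d$.

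\section{Finding a 5-Anti-Power}

The proof rests on one observation. Suppose that $B_1,\ldots,B_5$ are consecutive blocks of length $m$ in $W$, and that $B_i$ contains a copy of $w$ beginning at position $p$ of $W$. If $B_i=B_j$, then a copy of $w$ also begins at position $p+(j-i)m$. When the copies of $w$ are spread out, few values of $m$ allow this.

\begin{proof}[Proof of Theorem \ref{thm:forty}]
For each $d\in\{1,\ldots,40\}$, the word $W$ has two unequal letters $d$ positions apart. Let $w$ be a prefix of $W$ that includes these forty pairs. Then $w$ has no period $d\le 40$, so distinct copies of $w$ in $W$ begin more than 40 positions apart.

Applying recurrence to $w$, then to $wyw$, and then to $wywzwyw$, we find words $y$, $z$, and $x$ in turn such that
\[
W=x\,wyw\,z\,wyw\cdots,\qquad |y|\ge 21,\quad |z|\ge|y|,\quad |x|\ge|yz|.
\]
Let $p_1<p_2<p_3<p_4$ be the positions at which the four displayed copies of $w$ begin.

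Since $|y|\ge 21$, we can fix eleven consecutive integers $m$ with $|ywzw|\le 2m\le|ywzwy|$. By the bounds on $|z|$ and $|x|$, each of them satisfies $|yw|\le m\le|xw|$. Given such an $m$, let $B_1$ be the last $m$ letters of the prefix $xw$, and let $B_2,\ldots,B_5$ be the next four blocks of length $m$ (see Figure \ref{fig}). Then $B_2B_3=ywzwy'$ for some factorization $y=y'y''$. As $m\ge|yw|$,
\[
B_1\text{ ends with }w,\quad B_2\text{ begins with }yw,\quad B_3\text{ ends with }wy',\quad B_4\text{ begins with }y''w.
\]
Thus, for $i\le 4$, the block $B_i$ contains the copy of $w$ that begins at $p_i$.

Now fix a pair $1\le i<j\le 5$. If $B_i=B_j$, then a copy of $w$ begins at $p_i+(j-i)m$. The eleven positions of this form are distinct and lie within $4\cdot 10=40$ of one another, so this happens for at most one $m$. There are only ten pairs $i<j$, so for one of the eleven values of $m$ the word $B_1B_2B_3B_4B_5$ is a 5-anti-power.
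\end{proof}

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[x=0.95cm,y=1cm]
\foreach \a in {3.4,5,7.9,9.5}{
  \draw[fill=black!15] (\a,0) rectangle ++(0.6,0.6);
  \node[anchor=base] at (\a+0.3,0.2) {$w$};
}
\draw (14.4,0)--(0,0)--(0,0.6)--(14.4,0.6);
\node[anchor=base] at (2,0.2) {$x$};
\node[anchor=base] at (4.5,0.2) {$y$};
\node[anchor=base] at (6.85,0.2) {$z$};
\node[anchor=base] at (8.75,0.2) {$y'$};
\node[anchor=base] at (9.26,0.2) {$y''$};
\node[anchor=base] at (12.6,0.2) {$\cdots$};
\foreach \a in {1.5,4,6.5,9,11.5,14}{
  \draw[dashed] (\a,-0.7)--(\a,0.85);
}
\foreach \a/\n in {1.5/1,4/2,6.5/3,9/4,11.5/5}{
  \draw[<->] (\a,-0.25)--++(2.5,0) node[midway,below] {$B_{\n}$};
}
\end{tikzpicture}
\end{center}
\caption{The five blocks for one value of $m$. The shaded copies of $w$ do not depend on $m$.}\label{fig}
\end{figure}

\textit{Remark.} The savings over \cite{BD} come from three places. First, only forty periods have to be excluded, and any long enough prefix excludes them. This replaces the Ehrenfeucht--Silberger theorem, as well as the induction that \cite{BD} mentions as an alternative. Second, we record an equality $B_i=B_j$ as a fact about $W$ alone, namely that $w$ occurs at $p_i+(j-i)m$. In \cite{BD}, that new copy is carried into the blocks of a second length, where its offset is recomputed, and it must be kept away from the ends of its block to survive the move. Here it is never moved, and a copy may touch the end of its block. Third, with no margins to maintain, the blocks can be read off from the factorization $x\,wyw\,z\,wyw$ for all eleven lengths at once. There is no initial choice of blocks to perturb, and no estimate of how far the endpoints drift.

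\subsection*{Periodic Words}
It remains to lower 40 to 4. We use blocks one letter longer than a period, a device that appears in the work of Burcroff \cite[Section 4]{Burcroff}.

\begin{proof}[Proof of Corollary \ref{cor:four}]
A word with a period $d\le 4$ has at most four factors of each length, so it avoids 5-anti-powers.

Conversely, suppose $W$ is recurrent and avoids 5-anti-powers. By Theorem \ref{thm:forty}, it has some period $d$. Two of its first five blocks of length $d+1$ are equal, so there are $0\le i<j\le 4$ such that $W_{n+i(d+1)}=W_{n+j(d+1)}$ for $1\le n\le d+1$. A letter of $W$ depends only on its position modulo $d$, so $W_{n+i}=W_{n+j}$ for these $n$. The positions $n+i$ cover every residue modulo $d$, and hence $j-i\le 4$ is a period of $W$.
\end{proof}

\section{Further Work}
Corollary \ref{cor:four} describes the recurrent words that avoid 5-anti-powers. It would be interesting to have a description for 6-anti-powers, where Theorem \ref{thm:FRSZ} shows that aperiodic words begin to appear. One could also drop recurrence. Fleischer, Riasat, and Shallit \cite{FRS} list all infinite words that avoid 3-anti-powers, and we do not know of such a classification for the orders 4 and 5.

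\end{document}
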